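\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}_2}

\begin{document}
\title[GENERIC SUBRELATIONS AND MASAS]{GENERIC SUBRELATIONS AND GENERIC MASAS IN THE HYPERFINITE CASE}
\author{Claude}
\date{Autonomous unpublished manuscript}

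\begin{abstract}
Let $\cR$ be an ergodic hyperfinite non-singular equivalence relation. Its subrelations form a Polish space $\Sub(\cR)$, on which $\Aut(\cR)$ acts. Le Ma\^itre asked whether this action has a comeager orbit when $\cR$ is of type II$_1$, and left the existence of comeager orbits open in types II$_\infty$ and III as well. We prove two theorems.
(1) In all of these types there is a comeager orbit. It consists of the subrelations that satisfy a measurable form of high transitivity. The orbits of the full group are all meager.
(2) The abelian von Neumann subalgebras of the hyperfinite II$_1$ factor also contain a comeager conjugacy class. Its members are singular masas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\mu)$ be a non-atomic standard probability space and $\cR$ a non-singular countable Borel equivalence relation on it. We write $\Sub(\cR)$ for the set of subequivalence relations of $\cR$, modulo null sets. By a theorem of Aoi \cite{Aoi}, these correspond to the intermediate von Neumann algebras
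$$L^\infty(X,\mu)\subset N\subset L(\cR).$$
Kechris \cite{KecSub} put a Polish topology on $\Sub(\cR)$ in the probability measure preserving (p.m.p.) case, and Le Ma\^itre \cite{LM} extended it to the non-singular case. The automorphism group $\Aut(\cR)$ and the full group $[\cR]$ act on this space. The orbits of $\Aut(\cR)$ are the isomorphism classes of inclusions $\cS\subset\cR$.

For the ergodic hyperfinite p.m.p.\ relation $\cR_0$, Le Ma\^itre determined the dense orbits of both groups and showed that every $[\cR_0]$-orbit is meager. He then asked, in the introduction of \cite{LM}:
\begin{center}
\emph{Can $\Sub(\cR_0)$ contain a comeager $\Aut(\cR_0)$-orbit?}
\end{center}
He also noted that in types II$_\infty$ and III, where dense orbits always exist, the question of comeager orbits is completely open.

Our main theorem answers these questions for all ergodic hyperfinite relations, equivalently all ergodic amenable ones \cite{CFW}, and it identifies the generic subrelation. Its statement needs some terminology.

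Let $\rho:\cR\to\mathbb{R}$ be the logarithm of the Radon--Nikodym cocycle. Given $\cS\in\Sub(\cR)$ and a Borel set $B\subset X$, a \emph{frame} on $B$ is a list $c_1(x),\dots,c_N(x)$ of distinct $\cS$-classes inside $[x]_\cR$ that depends in a Borel way on $x\in B$. That is, $c_j(x)=[f_j(x)]_\cS$ for Borel maps $f_j:B\to X$.

\begin{definition}\label{def:ht}
A subrelation $\cS\in\Sub(\cR)$ is \emph{highly transitive} if it has the following two properties.
\begin{itemize}
\item[(H1)] Almost every $\cR$-class contains infinitely many $\cS$-classes.
\item[(H2)] For every frame $c_1,\dots,c_N$ on a non-null set $B$, every $h\in\Sym(N)$ and every $\eps>0$, there is a non-null set of pairs $(x,y)\in\cR\cap B^2$ such that
$$|\rho(x,y)|<\eps\qquad\text{and}\qquad c_j(y)=c_{h(j)}(x),\quad 1\le j\le N.$$
\end{itemize}
\end{definition}

In the p.m.p.\ case the condition on $\rho$ is vacuous.

\begin{theorem}[Main theorem]\label{thm:main}
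Let $\cR$ be an ergodic hyperfinite non-singular equivalence relation on $(X,\mu)$, of type II$_1$, II$_\infty$ or III. Then:
\begin{enumerate}
\item $\Aut(\cR)$ has a comeager orbit in $\Sub(\cR)$.
\item A subrelation lies in this orbit if and only if it is highly transitive. In particular, any two highly transitive subrelations of $\cR$ are conjugate.
\item Every $[\cR]$-orbit in $\Sub(\cR)$ is meager.
\end{enumerate}
\end{theorem}

Density of an orbit only requires moving a subrelation close to a given target. For comeagerness, all nearby targets have to be reached by automorphisms close to the identity. This is the content of Proposition \ref{prop:move}: if a highly transitive $\cS$ agrees with the target on a finite subrelation $E$, then it can be made to agree on any larger finite subrelation, by a transformation that respects $E$ and nearly preserves $\mu$. A Baire category argument then gives genericity and uniqueness together. The Krieger type enters only when we exhibit one highly transitive subrelation.

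Since we can write such subrelations down, we also learn what the generic one looks like.

\begin{theorem}\label{thm:structure}
Let $\cR$ be as in Theorem \ref{thm:main} and let $\cS\subset\cR$ be highly transitive. Let $\Gamma$ be the group of finitely supported permutations of $\N$ and $\Lambda$ the stabilizer of a point. Denote by $\cR_\Lambda\subset\cR_\Gamma$ their orbit relations in a Bernoulli shift of $\Gamma$. Then:
\begin{enumerate}
\item The inclusion $\cS\subset\cR$ is isomorphic to $\cR\times\cR_\Lambda\subset\cR\times\cR_\Gamma$. In type II$_1$ it is also isomorphic to $\cR_\Lambda\subset\cR_\Gamma$.
\item $\cS$ is ergodic and isomorphic to $\cR$.
\item There is no subrelation strictly between $\cS$ and $\cR$.
\end{enumerate}
\end{theorem}

The same phenomenon occurs for abelian subalgebras. Let $(R,\tau)$ be the hyperfinite II$_1$ factor, and let $\Ab(R)$ be the space of its unital abelian von Neumann subalgebras, with the Effros--Mar\'echal topology. We write $\dist$ for distance in $\|\cdot\|_2$, and ``masa'' for maximal abelian $*$-subalgebra.

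\begin{definition}\label{def:sat}
Let $A\in\Ab(R)$. A unital subfactor $N\cong M_n(\C)$ of $R$ is \emph{rich for $A$} if it has the following two properties.
\begin{itemize}
\item[(S1)] $A$ contains minimal projections $p_1,\dots,p_n$ of $N$ with $\sum_i p_i=1$.
\item[(S2)] For every $d$, all self-adjoint $y_1,\dots,y_n\in M_d(\C)$ and every $\eps>0$, there is a unital embedding $\iota:M_d(\C)\to N'\cap R$ with
$$\dist\Big(\sum_i p_i\,\iota(y_i),\,A\Big)<\eps.$$
\end{itemize}
We call $A$ \emph{saturated} if for every finite $F\subset R$ and $\eps>0$ there is a subfactor $N$, rich for $A$, with $\dist(x,N)<\eps$ for all $x\in F$.
\end{definition}

\begin{theorem}\label{thm:masa}
The saturated algebras form a single $\Aut(R)$-orbit, and this orbit is comeager in $\Ab(R)$. Its members are singular masas with Puk\'anszky invariant $\{1\}$.
\end{theorem}

Thus Baire category singles out one singular masa of $R$ up to conjugacy. We do not decide whether the space of \emph{all} von Neumann subalgebras of $R$ has a comeager orbit, nor what happens for non-amenable relations.

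\medskip

The closest earlier work, besides \cite{LM}, concerns cocycles. The $\cS$-classes inside an $\cR$-class are permuted by the index cocycle of Feldman, Sutherland and Zimmer \cite{FSZ}. Condition (H2) is an essential value condition on this cocycle, and in type II$_1$ it says that the cocycle has dense range in $\Sym(\N)$. Uniqueness theorems for cocycles with dense range were proved by Golodets and Sinel'shchikov \cite{GS} for locally compact groups, and by Danilenko \cite{Dan} for Polish groups. Danilenko also showed that ``most'' ergodic subrelations of $\cR_0$ are quasinormal, and he classified these. We therefore do not claim as new the conjugacy of highly transitive subrelations in type II$_1$. Our proof does not use those results. It establishes comeagerness in Kechris's topology, which is what \cite{LM} asks about, and it treats all types at once. Item (3) of Theorem \ref{thm:main} is due to Le Ma\^itre in type II$_1$. The model masa in Theorem \ref{thm:masa} is built by the inductive method of Tauer \cite{Tau}, as developed by White \cite{Whi}.

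\section{Notation and preliminaries}\label{sec:prelim}

Statements about relations and transformations are understood modulo null sets. We use the Lusin--Novikov theorem without mention to make Borel choices inside countable classes.

\subsection{The space of subrelations}
Equip $\cR$ with the $\sigma$-finite measure
$$m(C)=\int_X|\{y:(x,y)\in C\}|\,d\mu(x).$$
The space $\Sub(\cR)$ is a closed subset of the measure algebra of $(\cR,m)$, and so it is Polish \cite[Theorem 1]{LM}. We have $\cS_k\to\cS$ exactly when $m((\cS_k\triangle\cS)\cap C)\to0$ for every $C\subset\cR$ of finite measure.

When $\cR$ is hyperfinite, we fix subrelations $E_1\subset E_2\subset\cdots$ with union $\cR$ such that the classes of $E_n$ have at most $r_n<\infty$ elements. Then $m(E_n)\le r_n$. In particular,
\begin{equation}\label{eq:conv}
\cS_k\cap E_k=\cS\cap E_k\ \text{ for all large }k\quad\Longrightarrow\quad\cS_k\to\cS.
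\end{equation}

We normalize $\rho$ so that $\frac{d(\mu\circ T)}{d\mu}(x)=e^{\rho(x,Tx)}$ for $T\in[\cR]$. It satisfies $\rho(x,z)=\rho(x,y)+\rho(y,z)$. Replacing $\mu$ by an equivalent measure adds to $\rho$ a coboundary $\varphi(y)-\varphi(x)$. In (H2) we may shrink $B$ until $\varphi$ is nearly constant on it. Hence high transitivity depends only on the class of $\mu$, and it is preserved by isomorphisms.

\subsection{The automorphism group}
An automorphism $\theta\in\Aut(\cR)$ acts on subrelations by $\theta\cS=(\theta\times\theta)(\cS)$. It also induces an isometry of $L^1(\cR,m)$,
$$(U_\theta\xi)(x,y)=\frac{d(\mu\circ\theta)}{d\mu}(x)\,\xi(\theta x,\theta y).$$
We give $\Aut(\cR)$ the strong operator topology that comes from these isometries (see \cite{HO}).

This makes $\Aut(\cR)$ a Polish group acting continuously on $\Sub(\cR)$. Indeed, the non-singular transformations of $(\cR,m)$ form a Polish group in this topology, and they act continuously on the measure algebra. The two coordinate projections give two closed copies of the measure algebra of $X$ inside that of $\cR$. The maps $\theta\times\theta$ are exactly the transformations that preserve both copies and induce the same automorphism on them, and this is a closed condition.

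Indicator functions of Borel subsets of the $E_n$ span a dense subspace of $L^1(\cR,m)$. So every neighborhood of the identity contains a set of the form
\begin{equation}\label{eq:nbhd}
\{\theta:\ \|U_\theta1_{Q_l}-1_{Q_l}\|_1<\eta,\ \ 1\le l\le p\},\qquad Q_1,\dots,Q_p\subset E_n,\quad \eta>0.
\end{equation}

\subsection{A category lemma}
The following criterion is standard; compare \cite{KR}.

\begin{lemma}\label{lem:baire}
Let a Polish group $G$ act continuously on a Polish space $Y$, and let $y\in Y$ have a dense orbit. If $Vy$ is somewhere dense for every neighborhood $V$ of the identity, then $Gy$ is comeager.
\end{lemma}

\begin{proof}
The orbit is analytic, so it has the Baire property. The action has a dense orbit, so $Gy$ is meager or comeager by the topological zero-one law \cite[8.46]{Kec}. Suppose that $Gy\subset\bigcup_nF_n$ with each $F_n$ closed and nowhere dense. The closed sets $\{g:gy\in F_n\}$ cover $G$, so one of them contains a translate $gV$ of a neighborhood of the identity. Then $Vy\subset g^{-1}F_n$ is nowhere dense, which contradicts the hypothesis.
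\end{proof}

\section{Proof of the main theorem}

\subsection{Permuting a frame}
We first turn the local condition (H2) into a global one.

\begin{lemma}\label{lem:perm}
Let $\cS\subset\cR$ be highly transitive, let $c_1,\dots,c_N$ be a frame on $B$, let $h\in\Sym(N)$ and let $\eps>0$. There is $T\in[\cR|_B]$ such that, for almost every $x\in B$,
$$|\rho(x,Tx)|\le\eps\qquad\text{and}\qquad c_j(Tx)=c_{h(j)}(x),\quad1\le j\le N.$$
\end{lemma}

\begin{proof}
Suppose first that $h$ is a transposition. Consider the set of pairs $(x,y)\in\cR\cap B^2$ with $|\rho(x,y)|<\eps$ and $c_j(y)=c_{h(j)}(x)$ for all $j$. It is symmetric because $h^2=1$. It misses the diagonal because the $c_j(x)$ are distinct and $h\ne1$. So it is a Borel graph on $B$.

This graph has a maximal Borel matching: cover $\cR$ by the graphs of countably many Borel involutions \cite{FM}, go through them in order, and add at each step the edges whose endpoints are both still unmatched. The set of unmatched points spans no edge. By (H2), applied to the frame restricted to this set, it is null. The matching is therefore an involution $T$ with the required properties.

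If $T_1$ and $T_2$ implement $h_1$ and $h_2$ in this sense, then
$$c_j(T_1T_2x)=c_{h_1(j)}(T_2x)=c_{h_2h_1(j)}(x),$$
and the bounds on $\rho$ add. Every $h$ is a product of at most $N$ transpositions, so it suffices to implement each of them with the bound $\eps/N$.
\end{proof}

\subsection{Moving a subrelation while respecting a finite one}

\begin{prop}\label{prop:move}
Let $\cS\subset\cR$ be highly transitive, and let $E\subset F\subset\cR$ be subrelations with finite classes. Suppose that $\cS'\in\Sub(\cR)$ satisfies $\cS'\cap E=\cS\cap E$. Then for every finite Borel partition $\cQ$ of $E$ and every $\eps>0$ there is $T\in[\cR]$ such that:
\begin{enumerate}
\item $|\rho(x,Tx)|\le\eps$ for almost every $x$;
\item $T\times T$ maps every atom of $\cQ$ onto itself;
\item $(T^{-1}\cS)\cap F=\cS'\cap F$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin by assigning to each $x$ the $\cS$-class $t(x)$ into which it will be sent. By (H1) we can enumerate the $\cS$-classes in $[x]_\cR$, without repetition and in a Borel way, as $C_1(x),C_2(x),\dots$. Fix a Borel linear order on $X$. In each $F$-class $K$, list the $(\cS'\cap F)$-classes in the order of their least elements, and put $t(x)=C_j(\min K)$ for $x$ in the $j$-th one. Then $t(x)\subset[x]_\cR$, and
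\begin{equation}\label{eq:t}
t(x)=t(y)\iff(x,y)\in\cS'\qquad\text{for }(x,y)\in F.
\end{equation}

Let $D$ be a Borel transversal for $E$. For $d\in D$, enumerate $[d]_E$ in a Borel way as $\phi_1d,\dots,\phi_rd$, where $r=r(d)$. Let $c_1(d),\dots,c_N(d)$, where $N=N(d)$, list without repetition the $\cS$-classes that occur among the $[\phi_id]_\cS$ and the $t(\phi_id)$. Define indices $a(i)$ and $b(i)$, which also depend on $d$, by
$$[\phi_id]_\cS=c_{a(i)}(d),\qquad t(\phi_id)=c_{b(i)}(d).$$
Since $\cS$ and $\cS'$ agree on $E$, and $E\subset F$, equation \eqref{eq:t} gives
$$a(i)=a(i')\iff(\phi_id,\phi_{i'}d)\in\cS\iff(\phi_id,\phi_{i'}d)\in\cS'\iff b(i)=b(i').$$
Hence there is $h\in\Sym(N)$ with $b=h\circ a$. We take the lexicographically first one.

Cut $D$ into countably many Borel sets $B$ such that, on each of them:
\begin{itemize}
\item $r$, $N$, $a$ and $h$ are constant;
\item for all $i,i'$, the atom of $\cQ$ containing $(\phi_id,\phi_{i'}d)$ is constant;
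\item for all $i$, the function $d\mapsto\rho(d,\phi_id)$ has oscillation at most $\eps/2$.
\end{itemize}
Apply Lemma \ref{lem:perm} to the frame $(c_j)$ on $B$, the permutation $h$ and the bound $\eps/2$. This gives $T_B\in[\cR|_B]$. Define $T\in[\cR]$ by
$$T(\phi_id)=\phi_i(T_Bd),\qquad d\in B.$$

For (1), the cocycle identity gives
$$\rho(\phi_id,\phi_iT_Bd)=\rho(d,T_Bd)+\big(\rho(T_Bd,\phi_iT_Bd)-\rho(d,\phi_id)\big),$$
and each of the two terms has absolute value at most $\eps/2$. For (2), note that $T\times T$ is a bijection of $E$ which takes $(\phi_id,\phi_{i'}d)$ to $(\phi_iT_Bd,\phi_{i'}T_Bd)$, and these two pairs lie in the same atom. For (3), we have
$$[T\phi_id]_\cS=c_{a(i)}(T_Bd)=c_{h(a(i))}(d)=t(\phi_id).$$
So $[Tx]_\cS=t(x)$ for almost every $x$. By \eqref{eq:t}, a pair $(x,y)\in F$ satisfies $(Tx,Ty)\in\cS$ exactly when it lies in $\cS'$.
\end{proof}

\begin{prop}\label{prop:comeager}
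If $\cR$ is hyperfinite and $\cS\subset\cR$ is highly transitive, then the $[\cR]$-orbit of $\cS$ is dense in $\Sub(\cR)$ and its $\Aut(\cR)$-orbit is comeager.
\end{prop}

\begin{proof}
Let $\cS'\in\Sub(\cR)$. Apply Proposition \ref{prop:move} with $E$ the diagonal $\Delta$ and $F=E_k$. We get $T_k\in[\cR]$ with $T_k^{-1}\cS\to\cS'$, by \eqref{eq:conv}. This proves density.

Let $V$ be a symmetric neighborhood of the identity in $\Aut(\cR)$. It contains a set of the form \eqref{eq:nbhd}, with data $n$, $Q_1,\dots,Q_p$ and $\eta$. Choose $\eps>0$ with
$$(e^\eps-1)r_n+2\eps<\eta.$$
For $\cS'\in\Sub(\cR)$, let $Y(\cS')\subset X$ be the union of the $E_n$-classes on which $\cS$ and $\cS'$ differ, and put
$$W=\{\cS':\ \mu(Y(\cS'))<\eps/r_n\}.$$
The set $Y(\cS')$ is the $E_n$-saturation of a set of measure at most $m((\cS\triangle\cS')\cap E_n)$. Since $E_n$ is generated by a non-singular transformation of finite order, $\mu(Y(\cS'))\to0$ as $\cS'\to\cS$. So $W$ is a neighborhood of $\cS$. By Lemma \ref{lem:baire} it remains to show that $W\subset\overline{V\cS}$.

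Fix $\cS'\in W$ and write $Y=Y(\cS')$. The finite subrelation
$$E=E_n|_{X\setminus Y}\cup\Delta$$
satisfies $\cS'\cap E=\cS\cap E$, and $m(E_n\setminus E)\le r_n\mu(Y)<\eps$. Let $\cQ$ be the partition of $E$ generated by the sets $Q_l\cap E$. For $k\ge n$, Proposition \ref{prop:move} with $F=E_k$ gives $T_k\in[\cR]$, and $T_k^{-1}\cS\to\cS'$ by \eqref{eq:conv}. The map $T_k\times T_k$ preserves $Q_l\cap E$, and $|\rho(x,T_kx)|\le\eps$. Therefore
$$\|U_{T_k}1_{Q_l}-1_{Q_l}\|_1\le(e^\eps-1)\,m(Q_l\cap E)+2\,m(Q_l\setminus E)<\eta.$$
So $T_k\in V$, hence $T_k^{-1}\in V$, and $\cS'\in\overline{V\cS}$.
\end{proof}

\subsection{Highly transitive subrelations from groups}\label{sub:model}
Let a countable group $\Gamma$ act on a countably infinite set $\Omega$, transitively on $N$-tuples of distinct points for every $N$. The action need not be faithful. Let $\Lambda$ be the stabilizer of a point $\omega_0\in\Omega$. Fix a free mixing p.m.p.\ action $\Gamma\curvearrowright(Z,\zeta)$, for instance a Bernoulli shift, and let $\cR_\Lambda\subset\cR_\Gamma$ be the orbit relations.

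Given a relation $\cR$ on $(X,\mu)$, we let $\Gamma$ act on $X\times Z$ through the second coordinate. For a non-null Borel set $B\subset X\times Z$ with sections $B_x$, mixing and dominated convergence give
\begin{equation}\label{eq:mix}
(\mu\times\zeta)(B\cap\gamma^{-1}B)\longrightarrow\int_X\zeta(B_x)^2\,d\mu(x)>0\qquad\text{as }\gamma\to\infty.
\end{equation}

\begin{prop}\label{prop:model}
The subrelation $\cR\times\cR_\Lambda$ is highly transitive in $\cR\times\cR_\Gamma$. This also holds when $X$ is a single point.
\end{prop}

\begin{proof}
The classes of $\cR\times\cR_\Lambda$ inside the class of $(x,z)$ are the sets
$$C_\omega(x,z)=[x]_\cR\times\{\gamma z:\ \gamma\omega=\omega_0\},\qquad\omega\in\Omega.$$
They are distinct because the action on $Z$ is free. This gives (H1). They satisfy
\begin{equation}\label{eq:C}
C_\omega(x',\gamma z)=C_{\gamma^{-1}\omega}(x,z),\qquad(x,x')\in\cR,\quad\gamma\in\Gamma.
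\end{equation}

Let $c_1,\dots,c_N$ be a frame on a non-null set $B$, and let $h\in\Sym(N)$. After shrinking $B$ we may assume that $c_j=C_{\omega_j}$ for fixed distinct points $\omega_j$. By transitivity on $(N+1)$-tuples, infinitely many $\gamma$ satisfy $\gamma^{-1}\omega_j=\omega_{h(j)}$ for all $j$. By \eqref{eq:mix}, the set $B\cap\gamma^{-1}B$ is non-null for one of them. For $w$ in this set, \eqref{eq:C} gives $c_j(\gamma w)=c_{h(j)}(w)$. Also $\rho(w,\gamma w)=0$, since $\gamma$ preserves $\mu\times\zeta$. This gives (H2).
\end{proof}

If $\Gamma$ is amenable, then $\cR_\Gamma$ is hyperfinite \cite{OW}, and so it is isomorphic to $\cR_0$ \cite{Dye}. For every $\cR$ as in Theorem \ref{thm:main} we have
\begin{equation}\label{eq:stable}
\cR\cong\cR\times\cR_0.
\end{equation}
In types II$_1$ and II$_\infty$ this follows from Dye's theorem that there is only one ergodic hyperfinite relation of each of these types. In type III it follows from Krieger's theorem \cite{Kri} that ergodic hyperfinite relations of type III are classified by their associated flows, because taking the product with an ergodic p.m.p.\ relation does not change the flow.

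\subsection{Proof of Theorem \ref{thm:main}}
Let $\Gamma_0$ be the group of finitely supported permutations of $\N$. It is locally finite, hence amenable. By Proposition \ref{prop:model} for $\Gamma_0\curvearrowright\N$, together with \eqref{eq:stable}, the relation $\cR$ has a highly transitive subrelation. By Proposition \ref{prop:comeager}, every highly transitive subrelation has a comeager orbit. Two comeager orbits meet, so they are equal. Since high transitivity is invariant under $\Aut(\cR)$, this proves (1) and (2).

For (3), suppose that some $[\cR]$-orbit $O$ is not meager. The full group is Polish in the uniform topology and acts continuously, so $O$ is analytic. By Proposition \ref{prop:comeager} and the zero-one law, $O$ is comeager. The group $\Aut(\cR)$ normalizes $[\cR]$, so it permutes the $[\cR]$-orbits and must preserve $O$. Hence $O$ is the comeager $\Aut(\cR)$-orbit. It therefore suffices to find two highly transitive subrelations in different $[\cR]$-orbits.

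Let $\Gamma=\Gamma_0\times\Gamma_0$. It acts on $\N$ through either coordinate, and we let $\Lambda_1$ and $\Lambda_2$ be point stabilizers for these two actions. Fix one Bernoulli shift $Z$ of $\Gamma$ and identify $\cR$ with $\cR\times\cR_\Gamma$. The subrelations $\cS_i=\cR\times\cR_{\Lambda_i}$ are both highly transitive.

Suppose that $T\cS_1=\cS_2$ for some $T$ in the full group. There are $\gamma\in\Gamma$ and a non-null set $B$ on which the $Z$-coordinate of $T(x,z)$ is $\gamma z$. By \eqref{eq:mix}, the set $B\cap\lambda^{-1}B$ is non-null for all but finitely many $\lambda\in\Lambda_1$. For such $\lambda$ and $(x,z)$ in this set, we get $(\gamma z,\gamma\lambda z)\in\cR_{\Lambda_2}$. By freeness, $\gamma\lambda\gamma^{-1}\in\Lambda_2$. But $\Lambda_1$ contains the normal subgroup $\{1\}\times\Gamma_0$, and infinitely many elements of this subgroup lie outside $\gamma^{-1}\Lambda_2\gamma$. This contradiction proves (3). \qed

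\section{Structural results about the generic subrelation}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Item (1) follows from Proposition \ref{prop:model}, equation \eqref{eq:stable} and the uniqueness in Theorem \ref{thm:main}. For its second sentence, take $X$ to be a point in Proposition \ref{prop:model}.

We may thus work with $\cS=\cR\times\cR_\Lambda$ inside $\cR\times\cR_\Gamma$, in the notation of Subsection \ref{sub:model}. The group $\Lambda$ is infinite and amenable, and its action on $Z$ is mixing. So $\cR_\Lambda\cong\cR_0$, and (2) follows from \eqref{eq:stable}.

For (3), let $\cS\subset\cS'\subset\cR\times\cR_\Gamma$, and put
$$B_\omega=\{w\in X\times Z:\ C_\omega(w)\subset[w]_{\cS'}\},\qquad\omega\ne\omega_0.$$
If $(x,x')\in\cR$ and $\lambda\in\Lambda$, then $(x,z)$ and $(x',\lambda z)$ have the same $\cS'$-class. By \eqref{eq:C},
$$(x',\lambda z)\in B_\omega\iff(x,z)\in B_{\lambda^{-1}\omega}.$$
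Thus $B_\omega$ is invariant under $\cR\times\cR_{\Lambda_\omega}$, where $\Lambda_\omega$ is the stabilizer of $\omega$ in $\Lambda$. This relation is ergodic because $\Lambda_\omega$ is infinite. So each $B_\omega$ is null or conull. Moreover, $\Lambda$ permutes the sets $B_\omega$ transitively. Either all of them are null and $\cS'=\cS$, or all of them are conull and $\cS'=\cR\times\cR_\Gamma$.
\end{proof}

By Aoi's correspondence \cite{Aoi}, item (3) says that for the generic $\cS$ there is no von Neumann algebra strictly between $L(\cS)$ and $L(\cR)$.

\section{Abelian subalgebras of the hyperfinite \texorpdfstring{II$_1$}{II1} factor}

This section proves Theorem \ref{thm:masa}. Matrix subfactors take the place of finite subrelations, and condition (S2) takes the place of (H2).

\subsection{The space \texorpdfstring{$\Ab(R)$}{Ab(R)}}
Let $\E_B$ denote the trace preserving conditional expectation onto a subalgebra $B$. The von Neumann subalgebras of $R$ form a Polish space in the Effros--Mar\'echal topology, in which
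$$B_k\to B\iff\|\E_{B_k}(x)-\E_B(x)\|_2\to0\ \text{ for all }x\in R;$$
see \cite{HW,FLMP}. If the $B_k$ are abelian and $x,y\in B$, then $[x,y]=\lim_k[\E_{B_k}(x),\E_{B_k}(y)]=0$. So $\Ab(R)$ is closed, and hence Polish. The group $\Aut(R)$ is Polish for pointwise $\|\cdot\|_2$-convergence. It acts continuously on $\Ab(R)$, because $\E_{\theta(B)}=\theta\,\E_B\,\theta^{-1}$.

We need three elementary facts. The first uses a special case of Popa's local quantization \cite{Pop}.

\begin{lemma}\label{lem:dense}
Masas are dense in $\Ab(R)$.
\end{lemma}

\begin{proof}
Every $B\in\Ab(R)$ is the limit of an increasing sequence of finite dimensional subalgebras. So we may assume that $B$ is finite dimensional. Fix a finite set $F\subset R$.

For a minimal projection $q$ of $B$, approximate $qFq$ by elements of a unital subfactor $M_s(\C)\subset qRq$, and choose a second unital copy of $M_s(\C)$ that commutes with the first. Let $u$ and $v$ be the clock and shift matrices. The unitaries $u\otimes u$ and $v\otimes v^*$ commute, and averaging over the finite group that they generate sends $M_s(\C)\otimes1$ to the scalars.

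Doing this for each $q$ gives a finite dimensional abelian algebra $C\supset B$ such that $\E_{C'\cap R}(x)$ is as close as we like to $\E_B(x)$ for $x\in F$. If $A\supset C$ is a masa, then $\E_A=\E_A\E_{C'\cap R}$ and $\E_A\E_B=\E_B$. Hence
$$\|\E_A(x)-\E_B(x)\|_2\le\|\E_{C'\cap R}(x)-\E_B(x)\|_2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:limit}
Let $B$ be a masa generated by a self-adjoint element $b$, and let $B_k\in\Ab(R)$. If $\dist(b,B_k)\to0$, then $B_k\to B$.
\end{lemma}

\begin{proof}
All limits are in $\|\cdot\|_2$. The bounded sequence $\E_{B_k}(b)$ tends to $b$. Taking polynomials and using density, we get $\E_{B_k}(y)\to y$ for every $y\in B$.

Fix $x\in R$. For a unitary $v\in B$ put $a_k=\E_{B_k}(v)$, so that $a_k\to v$. As $B_k$ is abelian, $\E_{B_k}(a_kxa_k^*)=a_ka_k^*\,\E_{B_k}(x)$. It follows that $\E_{B_k}(vxv^*-x)\to0$. The set of $z\in R$ with $\E_{B_k}(z-x)\to0$ is convex and $\|\cdot\|_2$-closed, and it contains every $vxv^*$. So it contains $\E_{B'\cap R}(x)=\E_B(x)$. Since $\E_{B_k}(\E_B(x))\to\E_B(x)$, we conclude that $\E_{B_k}(x)\to\E_B(x)$.
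\end{proof}

\begin{lemma}\label{lem:perturb}
Let $p_1,\dots,p_n\in R$ be projections with sum $1$, and let $\eps>0$. There is $\eta>0$ with the following property. For every masa $B$ with $\dist(p_i,B)<\eta$ for all $i$, there is a unitary $v\in R$ with $\|v-1\|_2<\eps$ and $p_i\in v^*Bv$ for all $i$.
\end{lemma}

\begin{proof}
It suffices to treat a sequence of masas $B_k$ with $\dist(p_i,B_k)\to0$, and to find unitaries $v_k\to1$. The elements $\E_{B_k}(p_i)$ form a partition of unity in $B_k$ and tend to the projections $p_i$. Rounding them gives projections $q_{i,k}\in B_k$ with sum $1$ and $q_{i,k}\to p_i$. Since $B_k$ is diffuse, we can adjust these so that $\tau(q_{i,k})=\tau(p_i)$.

Put $z_k=\sum_iq_{i,k}p_i$. This is a contraction, and $z_k\to1$. Since the traces agree, the partial isometry in the polar decomposition of $q_{i,k}p_i$ extends to one from $p_i$ onto $q_{i,k}$. The sum of these extensions is a unitary $v_k$ with $z_k=v_k|z_k|$ and $v_kp_iv_k^*=q_{i,k}$. From $z_k\to1$ we get $|z_k|\to1$, and so $v_k\to1$.
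\end{proof}

\subsection{Saturated algebras are generic}

\begin{lemma}\label{lem:rich}
Let $N$ be rich for $A$, with projections $p_1,\dots,p_n$ as in (S1). Let $B$ be a masa that contains every $p_i$. Then there are unitaries $u_k\in N'\cap R$ with $u_kAu_k^*\to B$.
\end{lemma}

\begin{proof}
The algebra $Q=N'\cap R$ is a hyperfinite II$_1$ factor, and $R=N\otimes Q$. Let $b$ be a self-adjoint generator of $B$. It commutes with the $p_i$, so $b=\sum_ip_ib_i$ with self-adjoint $b_i\in Q$.

Given $\eps>0$, choose a unital matrix subfactor $M\subset Q$ and self-adjoint $y_i\in M$ with $\|b_i-y_i\|_2<\eps$. By (S2) there is a unital embedding $\iota:M\to Q$ with $\dist(\sum_ip_i\iota(y_i),A)<\eps$. Two unital embeddings of a matrix algebra into a II$_1$ factor are unitarily conjugate. So there is a unitary $u\in Q$ with $u\iota(y)u^*=y$ for all $y\in M$. Then
$$\dist(b,uAu^*)\le\Big\|b-\sum_ip_iy_i\Big\|_2+\dist\Big(\sum_ip_i\iota(y_i),A\Big)<2\eps.$$
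Let $\eps\to0$ and apply Lemma \ref{lem:limit}.
\end{proof}

\begin{prop}\label{prop:satgeneric}
A saturated algebra $A$ has a comeager $\Aut(R)$-orbit in $\Ab(R)$.
\end{prop}

\begin{proof}
Take any subfactor that is rich for $A$. Every masa is diffuse, so it has a unitary conjugate containing the corresponding projections $p_i$. By Lemmas \ref{lem:rich} and \ref{lem:dense}, the orbit of $A$ is dense.

Let $V$ be a neighborhood of the identity in $\Aut(R)$. There are a finite set $F$ of contractions and $\eps>0$ such that $\Ad w\in V$ for every unitary $w$ with $\|[w,x]\|_2<\eps$ for all $x\in F$. Choose $N$ rich for $A$ with $\dist(x,N)<\eps/4$ for $x\in F$. Let $\eta$ be given by Lemma \ref{lem:perturb} for its projections $p_i$ and the bound $\eps/4$. The set
$$W=\{B\in\Ab(R):\ \dist(p_i,B)<\eta\ \text{ for all }i\}$$
is open and contains $A$.

Let $B\in W$ be a masa, and choose a unitary $v$ with $\|v-1\|_2<\eps/4$ and $p_i\in v^*Bv$. Lemma \ref{lem:rich} gives unitaries $u_k\in N'\cap R$ with $(vu_k)A(vu_k)^*\to B$. For $x\in F$,
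$$\|[vu_k,x]\|_2\le\|[v,x]\|_2+\|[u_k,x]\|_2<\eps/2+\eps/2.$$
So $\Ad(vu_k)\in V$, and $B\in\overline{VA}$. Masas are dense in $W$ by Lemma \ref{lem:dense}, and therefore $W\subset\overline{VA}$. Now apply Lemma \ref{lem:baire}.
\end{proof}

\subsection{A saturated masa}\label{sub:tauer}
We construct matrix algebras $N_{k+1}=N_k\otimes M_{d_k}(\C)$ and masas $A_k\subset N_k$ with $A_k\otimes1\subset A_{k+1}$, starting from $N_0=A_0=\C$.

Once $A_j$ is defined, a \emph{task of level $j$} consists of an integer $d\ge2$ and a family $(y_p)$ of self-adjoint $d\times d$ matrices with entries in $\mathbb{Q}+i\mathbb{Q}$, indexed by the minimal projections $p$ of $A_j$. Each level has countably many tasks. We schedule them so that stage $k$ treats one task of some level $j\le k$, and every task is treated at some stage.

To treat the task $(d,(y_p))$ at stage $k$, put $d_k=d$. Choose masas $D_p\subset M_d(\C)$ with $y_p\in D_p$, and set
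$$A_{k+1}=\bigoplus_p\,pA_k\otimes D_p,$$
where $p$ runs over the minimal projections of $A_j$. This is a masa of $N_{k+1}$ that contains $A_k\otimes1$. It also contains $\sum_pp\otimes y_p$.

The weak closure of $\bigcup_kN_k$ in its tracial representation is $R$. Let $A$ be the weak closure of $\bigcup_kA_k$. It is a masa: if $x$ commutes with $A$, then $\E_{N_k}(x)$ commutes with $A_k$ and so lies in $A_k$, and $x=\lim_k\E_{N_k}(x)\in A$.

Every $N_j$ is rich for $A$. Indeed, for a task of level $j$ treated at stage $k$, the tensor factor $M_{d_k}(\C)$ is the range of an embedding $\iota$ into $N_j'\cap R$ with
\begin{equation}\label{eq:exact}
\sum_pp\,\iota(y_p)\in A.
\end{equation}
Matrices with entries in $\mathbb{Q}+i\mathbb{Q}$ are dense, so (S2) follows. Hence $A$ is saturated.

\begin{prop}\label{prop:singular}
The masa $A$ is singular.
\end{prop}

\begin{proof}
We use the asymptotic homomorphism method of Sinclair and Smith \cite{SS}. Fix $j$, and let $p_1,\dots,p_n$ be the minimal projections of $A_j$. Let $s_1,\dots,s_n$ be pairwise anticommuting self-adjoint unitary matrices with integer entries, for example the Jordan--Wigner matrices. By \eqref{eq:exact}, the unitary $a=\sum_ip_i\iota(s_i)$ lies in $A$ for some unital embedding $\iota$ into $N_j'\cap R$.

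For $l\ne i$, conjugation by $a$ changes the sign of $p_i\iota(s_l)$. Hence $\E_A(p_i\iota(s_l))=0$. For $x=(x_{il})\in N_j$ we have $\E_A(x)=\sum_ix_{ii}p_i$, and
$$\E_A(xax^*)=\sum_{i,l}|x_{il}|^2\,\E_A(p_i\iota(s_l))=\sum_i|x_{ii}|^2p_i\iota(s_i)=|\E_A(x)|^2a.$$

Now let $w$ be a unitary that normalizes $A$, and take the contraction $x=\E_{N_j}(w)$. Then
$$1=\|\E_A(waw^*)\|_2\le\|\E_A(xax^*)\|_2+2\|w-x\|_2\le\|\E_A(x)\|_2+2\|w-x\|_2.$$
Letting $j\to\infty$ gives $\|\E_A(w)\|_2\ge1$. So $w\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:masa}]
Saturation is invariant under $\Aut(R)$, and Subsection \ref{sub:tauer} provides a saturated algebra $A$. By Proposition \ref{prop:satgeneric}, every saturated algebra has a comeager orbit. So the saturated algebras are exactly the conjugates of $A$, and they form a comeager set. They are singular masas by Proposition \ref{prop:singular}.

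Finally, $A$ is a Tauer masa: it meets each member of an increasing sequence of matrix subfactors with dense union in a masa of that subfactor. Every Tauer masa has Puk\'anszky invariant $\{1\}$, by \cite[Theorem 4.1]{Whi}.
\end{proof}

\end{document}
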